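\documentclass[aip,amsmath,amssymb,reprint]{revtex4-1}

\usepackage{amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\bmu}{\widetilde{\mu}}

\begin{document}

\title[A short proof for dense networks]{A short proof that dense Kuramoto networks are globally synchronizing}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Take $n$ identical Kuramoto oscillators on an undirected network, and suppose that each has more than $3n/4$ neighbors, counting itself. Kassabov, Strogatz, and Townsend proved in 2021 that the all-in-phase state is then the only stable equilibrium, so that the critical connectivity satisfies $\mu_c\leq 0.75$. We give a self-contained proof of their theorem in about half a page. It consists of estimating, from above and from below, the graph energy of the single vector with entries $z_j(z_j-\rho_1)$, where $z_j=e^{i\theta_j}$ and $\rho_1$ is the complex order parameter. The case of equality identifies the networks at which linear stability analysis stops.
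\end{abstract}

\maketitle

\begin{quotation}
Identical oscillators that attract one another can still lock into a pattern that is out of step. This cannot happen if each oscillator interacts with at least three-quarters of the rest. Why three-quarters? Here we give an elementary answer. Place the oscillators on the unit circle, and measure the energy of an arrangement by summing the squared lengths of the network's edges. At a stable equilibrium, a certain rearrangement of the oscillators at least doubles this energy, even though it does not spread them out any further. In a sufficiently dense network, however, the spread determines the energy to within a factor smaller than two. The two facts are compatible only if there was no spread to begin with.
\end{quotation}

\section{Introduction}
The Kuramoto model~\cite{kuramoto} is a standard setting in which to ask how the wiring of a network affects its ability to synchronize. When all the oscillators have the same frequency, their phases, viewed in a rotating frame, obey
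\begin{equation}
\frac{d\theta_j}{dt}=\sum_{k=1}^n A_{jk}\sin(\theta_k-\theta_j),\quad 1\leq j\leq n,
\label{eq:model}
\end{equation}
where $A_{jk}=A_{kj}\in\{0,1\}$ records whether $j$ and $k$ are coupled. The network is \emph{globally synchronizing} if almost every trajectory converges to the \emph{all-in-phase state}, in which the phases agree modulo $2\pi$. Its \emph{connectivity} is $\mu=\delta/(n-1)$, where $\delta$ is the minimum degree. The \emph{critical connectivity} $\mu_c$ is the infimum of the values above which every network is globally synchronizing.

Taylor~\cite{taylor} showed that $\mu_c\leq0.9395$. The bound was lowered to $0.7929$ by Ling, Xu, and Bandeira,~\cite{lxb} to $0.7889$ by Lu and Steinerberger,~\cite{lu} and to $0.75$ by Kassabov, Strogatz, and Townsend.~\cite{kst} Linear stability analysis can go no further, because of examples found by Townsend, Stillman, and Strogatz.~\cite{tss} Using nonlinear information, Lepsveridze and Zhang~\cite{lz} recently excluded nonsynchronous local minima of the potential slightly below $0.75$, and preprints of O'Keeffe~\cite{okeeffe} report that $0.6929\leq\mu_c\leq0.717$. Our aim is not to lower the constant, but to simplify the proof of the three-quarters theorem.

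Two routes to that theorem are known to us. The original one~\cite{kst} proves a square-root estimate at each node, optimizes a family of tangent-line bounds to control the second moment of the phases, and finishes with a separate criterion for concentrated phases. Lepsveridze and Zhang~\cite{lz} give a variant of these estimates. The second and shorter route is spectral. Sharpening a result of Ling,~\cite{ling} Rakoto Endor and Waldspurger~\cite{rew} proved a theorem about optimization over spheres of any dimension. It implies that a network is globally synchronizing if its Laplacian eigenvalues satisfy $\lambda_n<2\lambda_2$. McRae~\cite{mcrae} extended that theorem, shortened its proof, and deduced the three-quarters theorem from it. The deduction is quick, but the work is done inside the general theorem.

The proof below assumes none of these results. It has no case distinctions, no optimization, and no matrix inequalities to verify. Two of its ideas are borrowed. Testing stability in the directions $\cos\theta$ and $\sin\theta$ goes back to Ling, Xu, and Bandeira.~\cite{lxb} Combining that test with the equilibrium equations, and then bounding a Laplacian form from both sides, is the plan of the spectral route.~\cite{ling,rew,mcrae} In the language of Rakoto Endor and Waldspurger we are exhibiting a dual certificate, and we do not claim that it is inequivalent to the earlier ones on the circle. Our contribution is to write the certificate as the square of one vector, $z_j(z_j-\rho_1)$. Its positivity is then automatic, its size is known exactly, and what remains is to factor a quadratic.

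\section{Self-loops and stability}
Following Kassabov, Strogatz, and Townsend,~\cite{kst} we set $A_{jj}=1$, which has no effect on~\eqref{eq:model}, and measure density by
\[
\bmu=\frac{\delta+1}{n}=\frac{\mu(n-1)+1}{n}.
\]
With all indices running from $1$ to $n$, we then have
\begin{equation}
\sum_k(1-A_{jk})\leq(1-\bmu)n\quad\text{for every }j.
\label{eq:degree}
\end{equation}

A state $\theta$ is an \emph{equilibrium} if
\begin{equation}
\sum_kA_{jk}\sin(\theta_k-\theta_j)=0\quad\text{for every }j.
\label{eq:equilibrium}
\end{equation}
The Jacobian of~\eqref{eq:model} is symmetric, and we call an equilibrium \emph{stable} if the Jacobian has no positive eigenvalue. Equivalently,
\begin{equation}
\sum_{j,k}A_{jk}\cos(\theta_k-\theta_j)(x_j-x_k)^2\geq0
\label{eq:stable}
\end{equation}
for every $x\in\mathbb{R}^n$, since the left side is $-2$ times the quadratic form of the Jacobian. Zero eigenvalues are allowed. In particular, every Lyapunov stable equilibrium is stable in this sense, as is every local minimum of the potential $-\frac12\sum_{j,k}A_{jk}\cos(\theta_k-\theta_j)$.

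\section{Stability forces the second harmonic to have large energy}
Write $z_j=e^{i\theta_j}$, and define the \emph{energy} of a vector $x\in\mathbb{C}^n$ by
\[
Q(x)=\sum_{j,k}A_{jk}|x_j-x_k|^2.
\]
Our only lemma says that the second harmonic $z_j^2$ has at least twice the energy of the first, and that subtracting a multiple of the first cannot change this. It holds on every network.

\begin{lemma}
\label{lm:double}
Let $\theta$ be a stable equilibrium, let $a\in\mathbb{C}$, and put $w_j=z_j(z_j-a)$. Then
\[
Q(w)\geq(2+|a|^2)\,Q(z).
\]
\end{lemma}
\begin{proof}
Let $p_{jk}=A_{jk}|z_j-z_k|^2$, so that $\sum_{j,k}p_{jk}=Q(z)$. Since $(\bar z_j-\bar z_k)(z_j+z_k)=2i\sin(\theta_k-\theta_j)$, the symmetry of $A$ and~\eqref{eq:equilibrium} give
\begin{align}
\sum_{j,k}p_{jk}(z_j+z_k)
&=2i\sum_{j,k}A_{jk}(z_j-z_k)\sin(\theta_k-\theta_j)\nonumber\\
&=4i\sum_jz_j\sum_kA_{jk}\sin(\theta_k-\theta_j)=0.
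\label{eq:mean}
\end{align}
Adding the inequalities~\eqref{eq:stable} for $x_j=\cos\theta_j$ and $x_j=\sin\theta_j$ gives $\sum_{j,k}p_{jk}\cos(\theta_k-\theta_j)\geq0$. As $|z_j+z_k|^2=2+2\cos(\theta_k-\theta_j)$, this says that
\begin{equation}
\sum_{j,k}p_{jk}|z_j+z_k|^2\geq2Q(z).
\label{eq:square}
\end{equation}
Finally, $w_j-w_k=(z_j-z_k)(z_j+z_k-a)$, so
\[
Q(w)=\sum_{j,k}p_{jk}|z_j+z_k-a|^2.
\]
Expand the square. The cross term vanishes by~\eqref{eq:mean}, and the other two terms add up to at least $2Q(z)+|a|^2Q(z)$ by~\eqref{eq:square}.
\end{proof}

\section{A dense network has no room for a stable pattern}
We now take $a$ to be the complex order parameter $\rho_1=\frac1n\sum_jz_j$. The point of this choice is that $z_j(z_j-\rho_1)$ and $z_j-\rho_1$ have the same modulus. To compare their energies, we use the identity
\begin{equation}
\sum_{j,k}|x_j-x_k|^2=2n\sum_j|x_j|^2-2\Big|\sum_jx_j\Big|^2.
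\label{eq:complete}
\end{equation}

\begin{thm}[Kassabov, Strogatz, and Townsend]
\label{thm:main}
A network with $\bmu>3/4$ has no stable equilibrium other than the all-in-phase state.
\end{thm}
\begin{proof}
Let $\theta$ be a stable equilibrium. Put $u_j=z_j-\rho_1$, $w_j=z_ju_j$, and
\[
V=\sum_j|u_j|^2=\sum_j|w_j|^2.
\]
Since $A_{jk}\leq1$, identity~\eqref{eq:complete} gives
\begin{equation}
Q(w)\leq2nV.
\label{eq:upper}
\end{equation}
Since $\sum_ju_j=0$, the same identity and~\eqref{eq:degree} give
\begin{align}
Q(z)=Q(u)&=2nV-\sum_{j,k}(1-A_{jk})|u_j-u_k|^2\nonumber\\
&\geq2nV-2\sum_{j,k}(1-A_{jk})\big(|u_j|^2+|u_k|^2\big)\nonumber\\
&\geq2nV-4(1-\bmu)nV.
\label{eq:lower}
\end{align}
By Lemma~\ref{lm:double}, therefore,
\[
2nV\geq Q(w)\geq2Q(z)\geq(8\bmu-4)nV.
\]
As $8\bmu-4>2$, we must have $V=0$. Thus $z_j=\rho_1$ for all $j$.
\end{proof}

This completes the proof of the main theorem. The passage from equilibria to trajectories is standard, and we recall it for completeness.

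\begin{cor}
Every network with $\bmu>3/4$, or equivalently $\delta>\lfloor3n/4-1\rfloor$, is globally synchronizing. This includes every network with $\mu\geq3/4$, and so $\mu_c\leq0.75$.
\end{cor}
\begin{proof}
System~\eqref{eq:model} is the gradient flow of a real-analytic function on a torus. By a theorem of {\L}ojasiewicz,~\cite{loj} every trajectory of such a flow converges to an equilibrium. Let $\Phi$ be the time-one map. By the center-stable manifold theorem,~\cite{shub} an equilibrium whose Jacobian has a positive eigenvalue has an open neighborhood $U$ such that the points whose forward $\Phi$-orbits stay in $U$ lie in a $C^1$ submanifold of positive codimension. Countably many of these neighborhoods cover all such equilibria. A trajectory converging to one of these equilibria therefore starts in a countable union of preimages of null sets under powers of the diffeomorphism $\Phi$, and this union is null. Every other trajectory converges to a stable equilibrium, which is all-in-phase by Theorem~\ref{thm:main}. Lastly, $\mu\geq3/4$ implies $\bmu\geq(3n+1)/(4n)>3/4$.
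\end{proof}

The same argument also reproves the spectral criterion~\cite{rew,mcrae} quoted in the introduction. Indeed, $Q(x)=2x^*Lx$, where $L$ is the graph Laplacian, so~\eqref{eq:upper} and~\eqref{eq:lower} may be replaced by $Q(w)\leq2\lambda_nV$ and $Q(z)\geq2\lambda_2V$. Lemma~\ref{lm:double} then forces $V=0$ whenever $\lambda_n<2\lambda_2$.

\section{Networks with connectivity exactly three-quarters}
Nothing above depends on this section, whose purpose is to show that our estimates are sharp. Call $\theta$ a \emph{square state} if the oscillators form four clusters of size $n/4$ at the corners of a square, and two oscillators are uncoupled exactly when they lie at opposite corners. These are the examples of Townsend, Stillman, and Strogatz.~\cite{tss} That they are the only obstruction near $\bmu=3/4$ was suggested by Kassabov, Strogatz, and Townsend~\cite{kst} and made rigorous by Lepsveridze and Zhang.~\cite{lz} At $\bmu=3/4$ itself, this can be read off from our proof.

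\begin{prop}
If $\bmu=3/4$, then a state that is not all-in-phase is a stable equilibrium, in the sense of~\eqref{eq:equilibrium} and~\eqref{eq:stable}, if and only if it is a square state.
\end{prop}
\begin{proof}
In a square state, the pulls of the two adjacent clusters cancel, and $A_{jk}\cos(\theta_k-\theta_j)\geq0$ for all $j$ and $k$. Hence~\eqref{eq:equilibrium} and~\eqref{eq:stable} hold.

Conversely, let $\theta$ be a stable equilibrium with $V>0$. By~\eqref{eq:upper}, Lemma~\ref{lm:double}, and~\eqref{eq:lower},
\[
2nV\geq Q(w)\geq(2+|\rho_1|^2)Q(z)\geq(2+|\rho_1|^2)nV.
\]
So $\rho_1=0$, which gives $u_j=z_j$ and $w_j=z_j^2$, and equality holds throughout. Equality in~\eqref{eq:upper} requires $\sum_jz_j^2=0$, by~\eqref{eq:complete}. Equality in~\eqref{eq:lower} requires each oscillator to have exactly $n/4$ non-neighbors, all antipodal to it. The occupied points of the circle therefore come in antipodal pairs, and each holds at least $n/4$ oscillators. A single pair would contradict $\sum_jz_j^2=0$. Hence there are two pairs, $\pm\alpha$ and $\pm\beta$, with exactly $n/4$ oscillators at each point, and the non-neighbors of any oscillator make up the whole opposite cluster. Finally, $\sum_jz_j^2=0$ gives $\beta=\pm i\alpha$.
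\end{proof}

Square states are not local minima of the potential, but this is seen only at third order.~\cite{lz} Thus no argument based on~\eqref{eq:equilibrium} and~\eqref{eq:stable} alone can weaken the hypothesis of Theorem~\ref{thm:main}, even to $\bmu\geq3/4$.

\section*{Data Availability}
No data were generated or analyzed in this work.

\end{document}
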